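\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\scrA}{\EuScript{A}}
\newcommand{\scrB}{\EuScript{B}}
\newcommand{\scrC}{\EuScript{C}}
\newcommand{\scrE}{\EuScript{E}}
\newcommand{\scrF}{\EuScript{F}}
\newcommand{\scrG}{\EuScript{G}}
\newcommand{\scrK}{\EuScript{K}}
\newcommand{\scrL}{\EuScript{L}}
\newcommand{\scrN}{\EuScript{N}}
\newcommand{\scrO}{\EuScript{O}}
\newcommand{\scrP}{\EuScript{P}}
\newcommand{\scrR}{\EuScript{R}}
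\newcommand{\scrS}{\EuScript{S}}
\newcommand{\scrT}{\EuScript{T}}
\newcommand{\scrX}{\EuScript{X}}
\newcommand{\scrY}{\EuScript{Y}}
\newcommand{\scrZ}{\EuScript{Z}}
\newcommand{\Jac}{\EuScript{J}\mathrm{ac}}
\newcommand{\sHom}{\EuScript{H}\mathrm{om}}
\newcommand{\sEnd}{\EuScript{E}\mathrm{nd}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dfd}{\mathrm{D}_{\mathrm{fd}}}
\newcommand{\RG}{\mathbf{R}\mathrm{H}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\llangle}{\langle\kern -2.5pt\langle}
\newcommand{\rrangle}{\rangle\kern -2.5pt\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}

\begin{document}
\title{Every Polynomial Potential Arises on a Calabi--Yau 3-fold}
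\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every finite quiver with polynomial potential, the finite dimensional derived category of the complete Ginzburg algebra embeds fully faithfully in the derived category of a smooth quasi-projective Calabi--Yau 3-fold. The simple modules become sheaves supported on projective surfaces, and the Jacobi algebra is their noncommutative deformation algebra. There is no hypothesis on the quiver, or on the growth of the Jacobi algebra.

In particular every noncommutative polynomial of order at least two governs the deformations of a single sheaf on a 3-fold. Thus the link between noncommutative singularity theory and geometry, which for ADE potentials is provided by crepant contractions, extends to all polynomial potentials. The 3-fold is explicit. It is built from an arrangement of lines and cuspidal cubics in the plane, in which the lines encode the quiver and the cubics encode the potential.
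\end{abstract}
\maketitle

\section{Introduction}

This article solves the geometric realisation problem for noncommutative polynomials of arbitrary growth. Every such polynomial, and more generally every quiver with polynomial potential, is shown to control the deformation theory of sheaves on a smooth quasi-projective Calabi--Yau 3-fold.

We recall the problem in \S\ref{sec:problem}, state the results in \S\ref{sec:results}, and discuss their limits in \S\ref{sec:limits}. The construction is outlined in \S\ref{sec:outline}, carried out in \S\ref{sec:config}--\S\ref{sec:3fold}, and applied in \S\ref{sec:cors}.

\subsection{The Realisation Problem}\label{sec:problem}
Let $Q$ be a finite quiver, with loops and $2$-cycles allowed. A \emph{potential} $W$ is a possibly infinite linear combination of oriented cycles of length at least two, and it is \emph{polynomial} if the combination is finite. The \emph{Jacobi algebra} $\Jac(Q,W)$ is the quotient of the complete path algebra by the closed ideal generated by the cyclic derivatives $\partial_aW$. It is the zeroth cohomology of the complete Ginzburg dg algebra $\Gamma(Q,W)$, whose finite dimensional derived category $\Dfd(\Gamma(Q,W))$ is $3$-Calabi--Yau \cite{G,Ke,KY}. When $Q$ has one vertex and $d$ loops, a potential is an element $f\in\C\llangle x_1,\dots,x_d\rrangle$. These are the objects of the noncommutative singularity theory of Brown and Wemyss \cite{BW1}.

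Much of the interest in potentials comes from geometry. Sheaves $E_1,\dots,E_n$ with projective support on a Calabi--Yau 3-fold form a \emph{simple collection} if $\dim\Hom(E_i,E_j)=\delta_{ij}$. Such a collection has a noncommutative deformation algebra, and the Calabi--Yau property makes this a Jacobi algebra \cite{KS,VdB,T}. The basic question is the converse.

\begin{problem}\label{problem}
Given $(Q,W)$, find a Calabi--Yau 3-fold and a simple collection on it whose deformation algebra is $\Jac(Q,W)$. Better still, find one that generates a copy of $\Dfd(\Gamma(Q,W))$.
\end{problem}

For the smallest potentials a very precise answer is available. The Realisation Conjecture of \cite{BW1} asserts that every $\Jac(f)$ of at most linear growth is a contraction algebra, namely the deformation algebra of a contractible rational curve \cite{DW}. It is proved in \cite{BW1} for Types $A$ and $D$. The contraction algebras of smooth simple flops have since been classified and characterised in \cite{BW3}, and the remaining Type $E$ case of the conjecture is treated in Bi's preprint \cite{Bi}.

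Contractions can go no further than this, since every contraction algebra has at most linear growth. By \cite[Appendix A]{BW1}, the growth is at least cubic for all potentials of order $\geq 3$ in three or more variables, and for all potentials of order $\geq4$ in two. Almost every potential thus lies out of their reach.

In this larger range, the realisations known to us concern special families. These include the necklace potentials of rational curves \cite{F,AK,BW2}, McKay quivers and dimer models \cite{G,Br}, and local del Pezzo surfaces \cite{Se}. On the symplectic side, Smith realises the potentials of triangulated surfaces \cite{Sm}. If neither the dimension nor the canonical class is constrained, Orlov realises every directed quiver algebra in a smooth projective variety \cite{O}, whereas on smooth projective surfaces there are obstructions \cite{BR}.

\subsection{Main Results}\label{sec:results}
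Throughout, a \emph{Calabi--Yau 3-fold} is a smooth quasi-projective complex variety of dimension three with trivial canonical bundle. The following solves \ref{problem}, in its stronger form, for all polynomial potentials.

\begin{thm}[\ref{main}]\label{main intro}
Let $Q$ be any finite quiver, and $W$ any polynomial potential. Then there is a Calabi--Yau $3$-fold $X$ and a fully faithful functor
\[
\Dfd(\Gamma(Q,W))\hookrightarrow\Db(\coh X).
\]
It sends every nonzero finite dimensional $\Jac(Q,W)$-module to a pure two-dimensional sheaf with projective support.
\end{thm}

The images of the simple modules form a simple collection, and this gives the statement on algebras.

\begin{cor}[\ref{def algebra}, \ref{formal potentials}]\label{cor intro}
Suppose that $W$ is polynomial, or that $W$ is arbitrary and $\Jac(Q,W)$ is finite dimensional. Then $\Jac(Q,W)$ is the noncommutative deformation algebra of a simple collection of sheaves on a Calabi--Yau $3$-fold. In particular, for every polynomial $f\in\C\llangle x_1,\dots,x_d\rrangle$ of order at least two, $\Jac(f)$ is the deformation algebra of a single simple sheaf.
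\end{cor}

Hence commutative geometry imposes no condition on a polynomial potential, and it places no restriction on any finite jet of a formal one. For instance, the completed three-dimensional Sklyanin algebras are deformation algebras of sheaves. Furthermore, every complete algebra with finitely many polynomial relations is a retract of such a deformation algebra (\ref{retract}), and every matrix of non-negative integers with zero diagonal is the $\Ext^1$-matrix of a collection of spherical sheaves (\ref{spherical}).

\subsection{The Limits of Realisation}\label{sec:limits}
Two features of \ref{main intro} are forced by the Euler form, as explained in \ref{necessity}. Sheaves on curves cannot suffice, since they only give symmetric quivers. Also, $X$ must depend on $(Q,W)$, and a version for projective $X$ would imply that projective Calabi--Yau 3-folds have unbounded Betti numbers. We prove nothing in the projective Calabi--Yau case.

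We also make no claim about arbitrary infinite potentials beyond their jets. Finally, we realise the category and the algebra, but we do not compare the two Calabi--Yau structures at chain level. The equivalence relation of \cite{BW1}, isomorphism of Jacobi algebras, does not depend on such a comparison.

\subsection{The Construction}\label{sec:outline}
There are three steps.

First, in \S\ref{sec:config}, representations of $Q$ are encoded as configurations of subspaces. The method is the classical one of von Staudt and von Neumann \cite{vN}, which also lies behind Murphy's law for moduli spaces \cite{Va,P}. Those results allow extra smooth parameters. Here none can be allowed, and nor can redundant equations, since by Serre duality each would become an unwanted arrow on the 3-fold. We therefore control the whole deformation complex. In \S\ref{sec:surface} the configuration becomes a parabolic bundle on a rational orbifold surface, with one orbifold line for each subspace.

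Second, each cycle $w$ in $W$ is given a cuspidal cubic $C$, carrying a subbundle whose determinant varies in $\mathrm{Pic}(C)\cong\mathbb Z\times\C$ as a multiple of the trace of $w$. In \S\ref{sec:obstruction} we look for Higgs fields with prescribed residues along the cubics, and prove that the obstruction to their existence is exactly $(\partial_aW)$. The principle that Abel--Jacobi maps act as potentials goes back at least to \cite{Cl}. The point of the cusp is that the Abel--Jacobi map becomes polynomial.

Third, in \S\ref{sec:3fold} these Higgs bundles become sheaves on a modification of the total space of a line bundle. This is a version of the spectral correspondence with prescribed residues, as used on curves in \cite{DDP}, and the deformation complex has the shape found in \cite{BiR}. The step is modelled on Keller's deformed Calabi--Yau completions \cite{Ke} and their geometric form due to Kinjo and Masuda \cite{KM}, although the proof is direct. The McKay correspondence then removes the orbifold points.

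\subsection{Notation and Conventions}\label{conventions}
We work over $\C$.
\begin{enumerate}
\item $B=\C Q$ is the path algebra, with vertex idempotents $e_i$ and completion $\hB$. Paths compose as functions, so an arrow $a\colon i\to j$ lies in $e_jBe_i$.
\item The letters $M,M',M''$ denote finite dimensional nilpotent left $B$-modules, and $S_i$ is the simple at the vertex $i$.
\item $\Gamma=\Gamma(Q,W)$ is generated, as a complete graded path algebra, by the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and loops $t_i$ in degree $-2$. Setting $t=\sum t_i$, the differential is $da^*=\partial_aW$ and $dt=\sum_a[a,a^*]$.
\item We use the following facts from \cite[\S2, Appendix A]{KY} and \cite{Ke}. The triangulated category $\Dfd(\Gamma)$ is generated by the $S_i$ and is $3$-Calabi--Yau. It has a bounded t-structure whose heart consists of those $M$ on which every $\partial_aW$ vanishes, namely the finite dimensional $\Jac(Q,W)$-modules.
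\item To avoid a clash with $\Gamma$, derived global sections are written $\RG$.
\item Numbered statements are cited by their number alone.
\end{enumerate}

\section{Quivers as Configurations of Subspaces}\label{sec:config}

This section is pure linear algebra. It constructs configurations of subspaces whose deformation complex is that of the quiver, and which contain the graphs of any prescribed paths.

\subsection{Coefficients}
Let $\Lambda$ be the completion of $B\otimes B^{\mathrm{op}}$ at the ideal generated by the arrows in both factors. We call $\Lambda$-modules \emph{complete bimodules}. The examples that matter are $\Lambda$, $\hB$, the graded pieces of $\Gamma$, and $\Hom_\C(M,M')$.

Given a complete bimodule $N$ and finitely generated projective right $B$-modules $U,U'$, set
\[
[U,U']=[U,U']_N=\Hom_B(U,U'\otimes_BN).
\]
Thus $[e_iB,e_jB]=e_jNe_i$. Writing $U(M)=U\otimes_BM$, for $N=\Hom_\C(M,M')$ we have $[U,U']=\Hom_\C(U(M),U'(M'))$. The same notation will be used for sheaves of right $B$-modules, with $[-,-]$ then denoting a sheaf.

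Consider the complex, in degrees $0$ and $1$,
\[
R(N)\colon\quad\bigoplus_ie_iNe_i\longrightarrow\bigoplus_{a\colon i\to j}e_jNe_i,\qquad n\mapsto(na-an)_a.
\]
We identify its second term with the space of derivations $\delta\colon B\to N$ that vanish on the $e_i$. When $N=\Hom_\C(M,M')$, this complex computes $\RHom_B(M,M')$.

\subsection{Configurations}
Fix the free right module $V=B^4$, with basis $\varepsilon_1,\dots,\varepsilon_4$. A \emph{subspace} will mean a direct summand of $V$.

\begin{defin}
A \emph{configuration} is a finite simple graph with oriented edges, together with a subspace $U_\alpha$ for each vertex $\alpha$, such that $U_\alpha\subseteq U_\beta$ for each edge $\alpha\to\beta$. Its \emph{deformation complex}, in degrees $0,1,2$, is
\[
D(N)\colon\quad[V,V]\longrightarrow\bigoplus_\alpha[U_\alpha,V/U_\alpha]\longrightarrow\bigoplus_{\alpha\to\beta}[U_\alpha,V/U_\beta].
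\]
The first map is the natural one, and the second takes the difference of the two natural maps at each edge.
\end{defin}

A derivation $\delta\colon B\to N$ acts coordinatewise, giving $V\to V\otimes_BN=N^4$. If $U$ is a subspace, then by the Leibniz rule the induced map
\[
\kappa_U(\delta)\colon U\to(V/U)\otimes_BN
\]
is $B$-linear. If $\delta(b)=nb-bn$, then $\kappa_U(\delta)$ is induced by left multiplication by $n$. Hence sending $n$ to left multiplication, and $\delta$ to $(\kappa_{U_\alpha}(\delta))_\alpha$, defines a map of complexes
\[
\kappa\colon R(N)\to D(N).
\]
We call the configuration \emph{faithful} if $\kappa$ is a quasi-isomorphism for every $N$.

\begin{lemma}\label{moves}
Let $U_1,\dots,U_m$ be the subspaces at distinct vertices of a configuration. Each of the following moves adds one vertex $U$, and changes $D(N)$ only up to a quasi-isomorphism compatible with $\kappa$.
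\begin{enumerate}
\item If $U=\bigoplus U_k$ is a direct sum and a subspace, adjoin $U$ with edges $U_k\to U$.
\item If $V\to\bigoplus V/U_k$ is surjective, adjoin $U=\bigcap U_k$ with edges $U\to U_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The new complex surjects onto the old. The kernel is $[U,V/U]\to\bigoplus[U_k,V/U]$ in case (1), and $[U,V/U]\to\bigoplus[U,V/U_k]$ in case (2). Both maps are isomorphisms.
\end{proof}

We next need a faithful configuration to start from. Set $V_{i,k}=\varepsilon_ke_iB$, so that $V=\bigoplus V_{i,k}$. Call the following maps \emph{basic}:
\begin{itemize}
\item the identity $V_{i,1}\to V_{i,k}$, for each vertex $i$ and $k=2,3,4$;
\item left multiplication by $a$, as a map $V_{i,1}\to V_{j,2}$, for each arrow $a\colon i\to j$.
\end{itemize}
The \emph{basic configuration} has a vertex for each $V_{i,k}$, and two further vertices for each basic map $g\colon V'\to V''$. The first is $V'\oplus V''$, joined to $V'$ and $V''$. The second is $U_g=\{v-gv\mid v\in V'\}$, joined to the first.

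\begin{lemma}\label{basic}
The basic configuration is faithful.
\end{lemma}
\begin{proof}
Consider the subcomplex of $D(N)$ given by
\[
D_0\colon\quad\bigoplus_{i,k}[V_{i,k},V_{i,k}]\longrightarrow\bigoplus_g[U_g,(V'\oplus V'')/U_g].
\]
The quotient $D(N)/D_0$ is filtered by two-term complexes of the following three kinds. The off-diagonal part of $[V,V]$ maps to $\bigoplus[V_{i,k},V/V_{i,k}]$; the term of each vertex $V'\oplus V''$ maps to the terms of its edges from $V'$ and $V''$; and what remains of the term of each vertex $U_g$ maps to the term of its edge. Each map is an isomorphism, so $D_0\to D(N)$ is a quasi-isomorphism.

The summand of $D_0$ indexed by $g$ is $[V',V'']$, and up to sign the differential is $f\mapsto fg-gf$. Since $\delta(e_i)=0$, the map $\kappa$ lands in $D_0$. It embeds $\bigoplus e_iNe_i$ diagonally, and sends $\delta$ to $\pm\delta(a)$ in the summand of each arrow $a$, and to zero in the others. So $\kappa$ is injective, and its cokernel in $D_0$ is an isomorphism between two copies of $\bigoplus_{i}\bigoplus_{k\geq2}e_iNe_i$.
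\end{proof}

\subsection{Constructible Subspaces}
Call a subspace \emph{constructible} if it can be adjoined to the basic configuration by finitely many of the moves in \ref{moves}. Taking $m=1$ in a move repeats a subspace. Hence any finite list of constructible subspaces occurs at distinct vertices of a faithful configuration.

For $r\in B$ and $k\neq l$, set
\[
U_{kl}(r)=\{\varepsilon_kb-\varepsilon_lrb\mid b\in B\}.
\]

\begin{prop}\label{staudt}
If $r$ lies in the subring of $B$ generated by $1$ and the arrows, then $U_{kl}(r)$ is constructible for all $k\neq l$.
\end{prop}
\begin{proof}
Write $V_k=\varepsilon_kB$ and $V_{\neq k}=\bigoplus_{l\neq k}V_l$. These are direct sums of basic subspaces, and so are $U_{1k}(1)=U_{k1}(1)$ and, for an arrow $a\colon i\to j$, also $U_{12}(a)=U_a\oplus\bigoplus_{i'\neq i}V_{i',1}$. For distinct $k,l,p$ we have
\begin{equation}\label{product}
U_{kp}(r'r)=\big(U_{kl}(r)\oplus U_{lp}(r')\big)\cap V_{\neq l}.
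\end{equation}
This intersection is a permitted move, since the subspace in brackets surjects onto $V_l$. By \eqref{product}, first all $U_{kl}(1)$ are constructible, and then if $U_{kl}(r)$ is constructible for one pair $(k,l)$, it is constructible for every pair. The set of such $r$ thus contains $1$ and the arrows, and is closed under products.

Given $r,r'$ in this set, consider
\[
Z(r,r')=\big(U_{12}(r)\oplus V_3\oplus V_4\big)\cap\big(U_{13}(r')\oplus V_2\oplus V_4\big)\cap V_{\neq4}.
\]
The three factors are the kernels of $v_2+rv_1$, $v_3+r'v_1$ and $v_4$, which are jointly surjective. So $Z(r,r')=\{\varepsilon_1b-\varepsilon_2rb-\varepsilon_3r'b\}$ is constructible. Finally
\[
U_{12}(r+r')=\big(Z(r,r')\oplus U_{32}(1)\big)\cap V_{\neq3},\qquad U_{23}(-1)=\big(Z(1,1)\oplus V_1\big)\cap V_{\neq1},
\]
and both intersections are permitted for the same reason as in \eqref{product}.
\end{proof}

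\section{An Orbifold Surface}\label{sec:surface}

This section turns a faithful configuration into a bundle on an orbifold surface, with a subbundle along some cuspidal cubics. The main result is \ref{surface main}, which asserts that this pair has the same deformation complex as the quiver.

\subsection{Subbundles on a Cuspidal Cubic}
Let $C$ be the cuspidal plane cubic, covered by its smooth locus $\Spec\C[\tau]$ and the chart $\Spec\C[u^2,u^3]$, where $u=\tau^{-1}$. The form $d\tau$ generates the dualising sheaf $\omega_C$. Since
\[
(\tau^2-\lambda\tau)^{-1}=\frac{u^2+\lambda u^3}{1-\lambda^2u^2}
\]
is regular near the cusp for all $\lambda$, the pair $(1:\tau^2-\lambda\tau)$ defines a morphism $C\times\bA^1_\lambda\to\bP^1$. Let $\scrN\subset\scrO^2$ be the pullback of $\scrO(-1)$.

Write $V=H\oplus H$, where $H=B^2$. Given a cycle $w$ in $Q$, let $\lambda$ act on $H$ as left multiplication by $w$, and set
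\[
\scrK_w=\scrN\otimes_{\C[\lambda]}H\subset V\otimes\scrO_C.
\]
On each affine chart of $C$ this is a direct summand, since the same is true of $\scrN\subset\scrO^2$. Its fibre at a smooth point $\tau$ is
\[
K_w(\tau)=\{(h,(\tau^2-\tau w)h)\mid h\in H\}=U_{13}(\tau w-\tau^2)\oplus U_{24}(\tau w-\tau^2).
\]
By \ref{staudt}, this is constructible whenever $\tau$ is an integer. The following asserts that four such fibres pin down the subbundle.

\begin{lemma}\label{pinning}
For every complete bimodule $N$, evaluation is a quasi-isomorphism
\[
\RG\big(C,[\scrK_w,(V\otimes\scrO_C)/\scrK_w]\big)\longrightarrow\bigoplus_{\tau=0}^3[K_w(\tau),V/K_w(\tau)].
\]
\end{lemma}
\begin{proof}
Since $\scrO^2/\scrN\cong\scrN^{-1}$, the sheaf on the left is $\scrL\otimes_{\C[\lambda,\mu]}[H,H]$. Here $\scrL=\scrN_\lambda^{-1}\otimes\scrN_\mu^{-1}$ is a line bundle on $C\times\bA^2$, and $\lambda,\mu$ act on $[H,H]$ by composition with $w$ on the two sides. As $\scrL$ has degree four on each fibre $C$, its derived pushforward to $\bA^2$ is a vector bundle of rank four. The map in the statement is therefore obtained, by tensoring with $[H,H]$, from a map between two projective $\C[\lambda,\mu]$-modules of rank four.

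At $\lambda=\mu=0$, the sections of $\scrL$ are the polynomials in $\tau$ of degree at most four with no $\tau^3$ term. No nonzero such polynomial vanishes at $0,1,2,3$, since these numbers have nonzero sum. So the map is invertible at the origin, hence over $\C[[\lambda,\mu]]$. Since $N$ is complete, $[H,H]$ is a module over this ring, and the result follows.
\end{proof}

A derivation $\delta\colon B\to\End_\C(M)$ defines a first order deformation of $M$, in which $b$ acts as $b+\epsilon\,\delta(b)$. This deforms the vector bundle $\scrK_w(M)$, giving a class $\xi\in H^1(C,\sEnd\,\scrK_w(M))$.

\begin{lemma}\label{AJ}
Under Serre duality on $C$, we have $\langle d\tau,\Tr\xi\rangle=\pm2\Tr_M\delta(w)$, with a sign that is independent of $w$, $M$ and $\delta$.
\end{lemma}
\begin{proof}
Set $q=\tau^2-\tau w$, acting on $M^2$. The bundle $\scrK_w(M)$ is trivialised by $h\mapsto(h,qh)$ on the smooth locus, and by $h\mapsto(q^{-1}h,h)$ near the cusp. The transition function is $q^{-1}=u^2(1-uw)^{-1}$. So up to sign $\Tr\xi$ is represented by the variation of $\log\det q^{-1}$, which is
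\[
\Tr_{M^2}\big(u\,\delta(w)(1-uw)^{-1}\big)=2u\Tr_M\delta(w)+O(u^2).
\]
The pairing is the residue at $u=0$ of the product of this with $d\tau=-u^{-2}du$.
\end{proof}

\subsection{The Surface and its Bundle}\label{sec:the surface}
From here on, fix a polynomial potential
\[
W=\sum_sc_sw_s,
\]
where the $w_s$ are cycles and each $c_s\neq0$. By \S\ref{sec:config}, there is a faithful configuration in which the subspaces $K_{w_s}(\tau)$, for all $s$ and $\tau=0,1,2,3$, occur at distinct vertices. Call these vertices \emph{marked}.

In $\bP^2$, choose a general translate $C_s$ of the cuspidal cubic for each $s$. For each vertex $\alpha$ choose a line $\ell_\alpha$, general subject to one condition: if $\alpha$ is the marked vertex of $K_{w_s}(\tau)$, then $\ell_\alpha$ passes through the point $\tau$ of $C_s$. Call this point $p_\alpha$. Apart from the cusps, which lie on no other curve, the union of the lines and cubics has only nodes. Now form
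\[
\scrS\to S\to S_0\to\bP^2
\]
as follows, using the same names for strict transforms.
\begin{enumerate}
\item $S_0$ is the blowup of all the nodes, except for the points $p_\alpha$ and the points $\ell_\alpha\cap\ell_\beta$ for which $\alpha$ and $\beta$ are joined by an edge.
\item $S$ is the blowup of $S_0$ at the points $p_\alpha$, with exceptional curves $E_\alpha$.
\item $\scrS$ is obtained from $S$ by taking the square root stack \cite{Ca} along each $\ell_\alpha$. Write $\tfrac12\ell_\alpha$ for the root divisor.
\end{enumerate}
Thus $\scrS$ is a smooth projective orbifold surface. Henceforth $C$ denotes the union of the $C_s$ in $\scrS$. It is a disjoint union, and it avoids the orbifold locus.

Set $D_\alpha=\tfrac12\ell_\alpha+E_\alpha$ if $\alpha$ is marked, and $D_\alpha=\tfrac12\ell_\alpha$ otherwise. Define
\[
\scrP=\{v\in V\otimes\scrO_\scrS\mid v|_{D_\alpha}\in U_\alpha\otimes\scrO_{D_\alpha}\text{ for all }\alpha\},
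\]
and let $\scrK\subset V\otimes\scrO_C$ equal $\scrK_{w_s}$ on $C_s$. Locally on $S_0$, these have one of the following forms.
\begin{enumerate}
\item[(a)] Away from the cubics, at most two of the $D_\alpha$ are present, and their subspaces are nested, say $U_\alpha\subseteq U_\beta$. Splitting $V=V^0\oplus V^1\oplus V^2$ with $U_\alpha=V^0$ and $U_\beta=V^0\oplus V^1$ gives
\[
\scrP=(V^0\otimes\scrO)\oplus(V^1\otimes\scrO(-D_\alpha))\oplus(V^2\otimes\scrO(-D_\alpha-D_\beta)).
\]
\item[(b)] Near a point of a cubic other than the $p_\alpha$, we have $\scrP=V\otimes\scrO$.
\item[(c)] Near $p_\alpha$, write $V=U_\alpha\oplus U'$. Then $\scrP=(U_\alpha\otimes\scrO)\oplus(U'\otimes\scrO(-D_\alpha))$, and after a change of frame $\scrK=U_\alpha\otimes\scrO_C$.
\end{enumerate}
For the last claim, suppose that $p_\alpha$ is the point $\tau_0$ of $C_s$. As $\ell_\alpha$ and $C_s$ are transverse, there is a local section $\varphi$ of $B\otimes\scrO_{S_0}$ that vanishes on $\ell_\alpha$ and restricts to $(\tau^2-\tau w_s)-(\tau_0^2-\tau_0w_s)$ on $C_s$. The automorphism $(h,h')\mapsto(h,h'+\varphi h)$ carries $U_\alpha\otimes\scrO_C$ to $\scrK$. It is the identity on $D_\alpha$, so preserves $\scrP$.

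In particular, $\scrP$ is locally projective over $\scrO_\scrS\otimes B$, and $\scrK$ is locally a direct summand of $\scrP|_C$.

\subsection{The Deformation Complex}
For a complete bimodule $N$, set
\[
\scrA(N)=\{f\in[\scrP,\scrP]_N\mid f|_C\text{ maps }\scrK\text{ into }\scrK\otimes_BN\}.
\]

\begin{prop}\label{surface main}
There is an isomorphism $R(N)\cong\RG(\scrS,\scrA(N))$ in the derived category, which is natural in $N$.
\end{prop}
\begin{proof}
On $S_0$, consider the complex $\scrC^0\to\scrC^1\to\scrC^2$ with the evident maps, where
\begin{align*}
\scrC^0&=[V,V]\otimes\scrO_{S_0},\\
\scrC^1&=\bigoplus_\alpha[U_\alpha,V/U_\alpha]\otimes\scrO_{\ell_\alpha}\ \oplus\ \bigoplus_s[\scrK_{w_s},(V\otimes\scrO_{C_s})/\scrK_{w_s}],\\
\scrC^2&=\bigoplus_{\alpha\to\beta}[U_\alpha,V/U_\beta]\otimes\scrO_{\ell_\alpha\cap\ell_\beta}\ \oplus\bigoplus_{\alpha\text{ marked}}[U_\alpha,V/U_\alpha]\otimes\scrO_{p_\alpha}.
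\end{align*}
Write $\rho\colon\scrS\to S_0$. We claim that $\mathbf{R}\rho_*\scrA(N)$ is the kernel of $\scrC^0\to\scrC^1$, and that $\scrC$ resolves it. This is local, and in case (b) it is the definition of $\scrA(N)$.

In cases (a) and (c), both sides decompose into blocks indexed by pairs of summands of $V$, and each block of $\scrA(N)$ is a vector space tensored with a line bundle. Pushing forward to $S$ is exact, and rounds half-integral coefficients down.

In case (a), the block from $V^k$ to $V^l$ thus pushes forward to $\scrO(-\sum\ell_\gamma)$, where the sum is over those $\gamma\in\{\alpha,\beta\}$ for which $V^k\subseteq U_\gamma$ and $V^l\not\subseteq U_\gamma$. Both indices occur precisely for the block $[U_\alpha,V/U_\beta]$. In each block, $\scrC$ is the standard resolution of this ideal sheaf by $\scrO$, the structure sheaves of the lines, and that of their intersection.

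In case (c), the diagonal blocks are $\scrO$. The block from $U'$ to $U_\alpha$ is $\scrO(D_\alpha)$, which pushes forward to $\scrO_S(E_\alpha)$ and then to $\scrO_{S_0}$, with no higher direct image. The block from $U_\alpha$ to $U'$ is $\scrO(-D_\alpha-C)$, which pushes forward to $\scrO_S(-\ell_\alpha-E_\alpha-C_s)$. This is the pullback of $\scrO_{S_0}(-\ell_\alpha-C_s)$ twisted by $E_\alpha$, so its derived pushforward is $\scrO_{S_0}(-\ell_\alpha-C_s)$. That sheaf is resolved by $\scrO\to\scrO_{\ell_\alpha}\oplus\scrO_{C_s}\to\scrO_{p_\alpha}$, which proves the claim.

Since $S_0$ and the lines are rational, and by \ref{pinning}, no term of $\scrC$ has higher cohomology. So $\RG(\scrS,\scrA(N))$ is the complex $H^0(\scrC)$. Forgetting the terms indexed by cubics and by the points $p_\alpha$ gives a surjection $H^0(\scrC)\to D(N)$, whose kernel is acyclic by \ref{pinning}. The formula defining $\kappa_U(\delta)$ applies equally to $\scrK_{w_s}$, and so $\kappa$ lifts to a map $R(N)\to H^0(\scrC)$. This is a quasi-isomorphism, because the configuration is faithful.
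\end{proof}

\begin{remark}\label{extension class}
The isomorphism has the expected meaning. Let $N=\Hom_\C(M,M')$, and let $M''$ be the extension of $M$ by $M'$ defined by a derivation $\delta$. Choose local sections $g_k$ of $\scrC^0$ that lift the cocycle $\kappa(\delta)$. Then $1+g_k$ identifies the pair $(\scrP,\scrK)$ of $M'\oplus M$ with that of $M''$, and the differences $g_k-g_l$ represent the class of $\delta$ in $H^1(\scrA(N))$. So this is the extension class of $(\scrP(M''),\scrK(M''))$. When $M'=M$, it is the class of the first order deformation of $(\scrP(M),\scrK(M))$ defined by $\delta$.
\end{remark}

\section{The Potential as an Obstruction}\label{sec:obstruction}

This section shows that the Jacobi relations are precisely the obstruction to equipping $\scrP(M)$ with a Higgs field that has prescribed residues along $C$.

\subsection{Duality}
Set $L=\omega_\scrS(C)$, so that $L|_C=\omega_C$, and define
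\[
\scrB(N)=\{g\in[\scrP,\scrP]_N\otimes L\mid g|_C\text{ kills }\scrK\text{ and has image in }(\scrK\otimes_BN)\otimes\omega_C\}.
\]
Consider also the complex, in degrees $1$ and $2$,
\[
R^\vee(N)\colon\quad\bigoplus_{a\colon i\to j}e_iNe_j\longrightarrow\bigoplus_ie_iNe_i,\qquad(y_a)\mapsto\sum_a[a,y_a].
\]

\begin{lemma}\label{duality}
There is an isomorphism $\RG(\scrS,\scrB(N))\cong R^\vee(N)$, natural in complexes $N$ of complete bimodules. When $N=\End_\C(M)$, the Serre pairing between $H^1(\scrB(N))$ and $H^1(\scrA(N))$ is given by $\sum_a\Tr(y_a\delta(a))$.
\end{lemma}
\begin{proof}
The functors $N\mapsto[U,U']_N$ and $N\mapsto[U',U]_N$ are given by tensoring with finitely generated projective $\Lambda$-modules. These are dual to each other, via the anti-automorphism of $\Lambda$ that swaps its two factors. For $N=\End_\C(M)$ this duality is the trace pairing. In this sense $R^\vee$ is the dual of $R$, shifted by two.

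The exact sequence
\[
0\to\scrA(\Lambda)\to[\scrP,\scrP]_\Lambda\to[\scrK,\scrP|_C/\scrK]_\Lambda\to0
\]
has last term locally projective over $\scrO_C\otimes\Lambda$. Hence $\scrA(\Lambda)$ is locally finitely generated projective over $\scrO_\scrS\otimes\Lambda$, and $\scrA(N)$ is obtained from it by tensoring with $N$. Dualising the sequence identifies $\scrB(\Lambda)$ with $\scrA(\Lambda)^\vee\otimes\omega_\scrS$.

Now for any locally finitely generated projective $\scrO_\scrS\otimes\Lambda$-module $\scrF$, the trace map gives an isomorphism
\[
\RG(\scrF^\vee\otimes\omega_\scrS)[2]\xrightarrow{\ \sim\ }\RHom_\Lambda(\RG(\scrF),\Lambda).
\]
Indeed, when $\scrF=F\otimes\Lambda$ for a vector bundle $F$, this is Serre duality. In general $\scrF$ has a left resolution by such sheaves, and since $\scrS$ has cohomological dimension two, it is a direct summand of a finite truncation of this resolution in the derived category. Apply this to $\scrF=\scrA(\Lambda)$, use \ref{surface main}, and tensor with $N$.
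\end{proof}

\subsection{Higgs Fields}
Let $\eta\in H^0(C,\omega_C)$ equal $\pm\tfrac12c_s\,d\tau$ on $C_s$, with a common sign that is fixed in the proof of \ref{obstruction}. Note that $\eta$ vanishes nowhere.

Suppose that $N$ is one of the algebras $\hB$ or $\End_\C(M)$, or is $\Gamma$ or a dg quotient of it. Let $\scrT(N)$ be the sheaf of pairs
\[
(x,\theta)\in\scrO_\scrS\oplus\big([\scrP,\scrP]_N\otimes L\big)
\]
such that $\theta|_C$ has image in $(\scrK\otimes_BN)\otimes\omega_C$, and acts on $\scrK$ as multiplication by $x\eta$. In the dg case $x$ has degree zero. Since $\scrK$ is locally a summand of $\scrP|_C$, there is an exact sequence
\begin{equation}\label{torsor}
0\to\scrB(N)\to\scrT(N)\to\scrO_\scrS\to0,
\end{equation}
and it is the pushout of the sequence for $\hB$. Write $o(N)\in H^1(\scrB(N))$ for its class. A \emph{Higgs field} for $M$ is a global section of $\scrT(\End_\C(M))$ with $x=1$.

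\begin{prop}\label{obstruction}
Under \textnormal{\ref{duality}}, $o(\hB)=(\partial_aW)_a$.
\end{prop}
\begin{proof}
Nilpotent modules separate the elements of $\hB$. By naturality it suffices to show, for $N=\End_\C(M)$ and every derivation $\delta$ in $R(N)$, that $o(N)$ pairs with $\delta$ to give $\sum_a\Tr(\delta(a)\,\partial_aW)$.

Choose local sections $(1,\theta_k)$ of $\scrT(N)$, and a \v{C}ech cocycle $\xi_{kl}$ in $\scrA(N)$ representing $\delta$. The cup product of $o(N)$ with $\xi$, viewed in $H^2(\omega_\scrS)$, is up to sign the coboundary of the cochain $\Tr(\theta_k\xi_{kl})$, which takes values in $\omega_\scrS(C)$. Since $\xi_{kl}$ preserves $\scrK(M)$, this cochain restricts on $C$ to
\[
\eta\,\Tr(\xi_{kl}|_{\scrK(M)}).
\]
The connecting map $H^1(\omega_C)\to H^2(\omega_\scrS)$ is compatible with traces. So up to a universal sign, the pairing is $\langle\eta,\Tr\xi|_{\scrK(M)}\rangle$, summed over the components of $C$.

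By \ref{extension class}, $\xi|_{\scrK(M)}$ is the class of the deformation of $\scrK(M)$ defined by $\delta$. Thus by \ref{AJ}, for the correct choice of sign in $\eta$ the pairing equals
\[
\sum_sc_s\Tr\delta(w_s)=\Tr\delta(W)=\sum_a\Tr(\delta(a)\,\partial_aW).\qedhere
\]
\end{proof}

\begin{cor}\label{Higgs}
The module $M$ admits a Higgs field if and only if it is a $\Jac(Q,W)$-module. In that case the Higgs field $\theta_M$ is unique.
\end{cor}
\begin{proof}
The complex $R^\vee(N)$ vanishes in degree zero. Hence $H^0(\scrB(N))=0$, and $o(N)$ vanishes precisely when each $\partial_aW$ acts as zero on $M$.
\end{proof}

Over $\Gamma$, the obstruction vanishes for a canonical reason. By \ref{duality}, \ref{obstruction} and the pushout property of \eqref{torsor}, naturally in the dg algebra $N$ we have
\[
\RG(\scrT(N))\cong\mathrm{Tot}\,R^\vee(N)\oplus\C\mathsf{e},\qquad\deg\mathsf{e}=0,\quad d\mathsf{e}=(\partial_aW)_a.
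\]
When $N=\Gamma$, both $(a^*)_a$ and $t$ have total degree zero in $\mathrm{Tot}\,R^\vee(\Gamma)$. The equations $da^*=\partial_aW$ and $dt=\sum[a,a^*]$ assert exactly that, for suitable signs,
\begin{equation}\label{universal}
\Theta=\mathsf{e}\pm(a^*)_a\pm t
\end{equation}
is a cocycle. This defines a class $\Theta\in H^0(\RG(\scrT(\Gamma)))$ lying over $1$. If $M$ is a $\Jac(Q,W)$-module, then by uniqueness $\Gamma\to\End_\C(M)$ sends $\Theta$ to $\theta_M$.

\section{The 3-fold}\label{sec:3fold}

This section constructs a Calabi--Yau orbifold $\scrX$, turns $\Theta$ into a functor, and proves that this functor is fully faithful. Resolving $\scrX$ then gives the main theorem.

\subsection{A Calabi--Yau Orbifold}
Let $\scrY$ be the total space of $L$, with tautological section $z$. Locally on $\scrS$, trivialise $L$, let $\sigma$ be an equation for $C$, and near $C$ let $\tilde\eta$ be a unit that extends $\eta$. Define $\pi\colon\scrX\to\scrS$ to be $\scrY$ away from $C$, and near $C$ by
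\[
\pi_*\scrO_\scrX=\scrO_\scrS\big[z,\ z(z-\tilde\eta)/\sigma\big].
\]
This subalgebra of $\scrO_\scrS[z,\sigma^{-1}]$ does not depend on the choices, so $\scrX$ is well defined and $\pi$ is affine. The preimage of $C$ is a disjoint union of Cartier divisors $\Delta_0$ and $\Delta_\eta$, on which $z=0$ and $z=\eta$ respectively. Locally
\[
\scrX\setminus\Delta_\eta=\Spec\scrO_\scrS[z_0],\qquad\scrX\setminus\Delta_0=\Spec\scrO_\scrS[z_\eta],
\]
where $z_0=z/\sigma$ and $z_\eta=(z-\tilde\eta)/\sigma$.

\begin{lemma}\label{CY}
$\scrX$ is a smooth separated Deligne--Mumford stack of dimension three, with trivial generic stabiliser and trivial canonical bundle. Its coarse space is a quasi-projective rational variety.
\end{lemma}
\begin{proof}
By the two charts, $\pi$ is smooth. The coarse space is affine and of finite type over $S$, and is birational to a line bundle on $S$. Since $L=\omega_\scrS(C)$, there is a global rational $3$-form on $\scrY$ given locally by $\sigma^{-1}dz\wedge\Omega$, with $\Omega$ a generator of $\omega_\scrS$. In the two charts it becomes $dz_0\wedge\Omega$ and $dz_\eta\wedge\Omega$, so it generates $\omega_\scrX$.
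\end{proof}

\subsection{Spectral Sheaves}
Consider the sheaves of right $B$-modules
\begin{align*}
\scrG_0&=\{v\in\pi^*\scrP\mid v|_{\Delta_0}\in\pi^*\scrK\},\\
\scrG_1&=\{v\in\pi^*\scrP\mid v|_{\Delta_\eta}\in\pi^*\scrK\}\otimes\scrO(\Delta_\eta)\otimes\pi^*L^{-1}.
\end{align*}
Both are locally projective over $\scrO_\scrX\otimes B$. Let $(x,\theta)$ be a local section of $\scrT(N)$. Along $\Delta_\eta$ the map $xz-\theta$ kills $\pi^*\scrK$, and along $\Delta_0$ it has image in $\pi^*\scrK$. Hence there is a natural map
\begin{equation}\label{T to Hom}
\scrT(N)\to\pi_*[\scrG_1,\scrG_0]_N,\qquad(x,\theta)\mapsto xz-\theta.
\end{equation}
In the same way, for any $N$, sections of $\scrB(N)$ map $\scrG_1$ to $\scrG_0\otimes_BN$. Sections of $\scrA(N)$ map each $\scrG_k$ to $\scrG_k\otimes_BN$.

For a $\Jac(Q,W)$-module $M$, let $\scrE(M)$ be the cokernel of the map of vector bundles
\begin{equation}\label{resolution}
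z-\theta_M\colon\scrG_1(M)\to\scrG_0(M).
\end{equation}

\begin{lemma}\label{spectral}
Let $M,M'$ be $\Jac(Q,W)$-modules, and set $N=\Hom_\C(M,M')$.
\begin{enumerate}
\item The map \eqref{resolution} is injective, and the support of $\scrE(M)$ is finite over $\scrS$.
\item The above actions of $\scrA(N)$ and $\scrB(N)$ induce an isomorphism
\[
\RG\big(\scrS,\ \scrA(N)\to\scrB(N)\big)\cong\RHom_\scrX(\scrE(M),\scrE(M')),
\]
where the complex is in degrees $0$ and $1$, with differential $f\mapsto f\theta_M-\theta_{M'}f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The actions give a map of complexes from $\scrA(N)\to\scrB(N)$ to $\pi_*\sHom(\scrG_\bullet(M),\scrG_\bullet(M'))$. We prove (1), and that this map is a quasi-isomorphism, \'etale locally on $\scrS$. Write $P=\scrP(M)$ and $\theta=\theta_M$, and use primes for $M'$.

Away from $C$, the map \eqref{resolution} is $z-\theta\colon P[z]\to P[z]$. This is the standard resolution of the $\scrO[z]$-module $P$ on which $z$ acts as $\theta$. Applying $\sHom(-,P')$ gives the complex in (2), so both claims hold there.

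On $C$, the restriction of $\theta$ is $\eta$ times an idempotent with image $\scrK(M)$. Since $\eta$ is a unit, near a point of $C$ Hensel's lemma gives a $\theta$-stable splitting $P=P_0\oplus P_\eta$ with $P_\eta|_C=\scrK(M)$. On the two summands we can write
\[
\theta=\sigma\theta_0\qquad\text{and}\qquad\theta=\tilde\eta+\sigma\theta_\eta
\]
respectively. The map \eqref{resolution} splits accordingly. Its $P_0$-summand is invertible along $\Delta_\eta$, and on $\scrX\setminus\Delta_\eta$ it is
\[
\sigma(z_0-\theta_0)\colon P_0[z_0]\to\sigma P_0[z_0].
\]
Its $P_\eta$-summand is invertible along $\Delta_0$, and on $\scrX\setminus\Delta_0$ it is
\[
\sigma(z_\eta-\theta_\eta)\colon\sigma^{-1}P_\eta[z_\eta]\to P_\eta[z_\eta].
\]
Both are isomorphic to standard resolutions, which proves (1). Write $\scrE(M)=\scrE_0\oplus\scrE_\eta$ for the resulting decomposition, and split $P'$ in the same way.

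On each of the two diagonal blocks, $\scrA(N)$ is the full $\sHom$ sheaf and $\scrB(N)$ is $\sigma$ times it. The differential is $\sigma$ times the standard one, so the first case applies.

On the off-diagonal blocks $\scrA(N)$ and $\scrB(N)$ coincide, both being $\sHom(P_0,P'_\eta)$ on one and $\sigma\sHom(P_\eta,P_0')$ on the other. The differential is $\pm\eta$ modulo $\sigma$, so is invertible near $C$. The corresponding blocks on $\scrX$ also vanish there, since after shrinking the base $\scrE_0$ and $\scrE'_\eta$ have disjoint supports, as do $\scrE_\eta$ and $\scrE_0'$.
\end{proof}

By \ref{surface main} and \ref{duality}, $\scrA(N)$ has cohomology only in degrees $0,1$, and $\scrB(N)$ only in degrees $1,2$. Writing $\scrE=\scrE(M)$ and $\scrE'=\scrE(M')$, it follows from \ref{spectral} that
\begin{equation}\label{Exts}
\begin{aligned}
\Hom_\scrX(\scrE,\scrE')&=H^0(\scrA(N))=\Hom_B(M,M'),\\
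\Ext^1_\scrX(\scrE,\scrE')&=\ker\big(H^1(\scrA(N))\to H^1(\scrB(N))\big),\\
\Ext^3_\scrX(\scrE,\scrE')&=H^2(\scrB(N)).
\end{aligned}
\end{equation}

\subsection{The Functor}
Since $\scrG_1$ is locally projective over $\scrO_\scrX\otimes B$, the image of $\Theta$ under \eqref{T to Hom} is a morphism
\[
\scrG_1\otimes_B\Gamma\to\scrG_0\otimes_B\Gamma
\]
in the derived category of sheaves of dg $\scrO_\scrX\otimes\Gamma^{\mathrm{op}}$-modules. Let $\scrR$ be its cone, and set
\[
\Phi=\scrR\otimes^{\mathbf L}_\Gamma-.
\]
For a dg $\Gamma$-module $T$, there is thus a natural triangle $\scrG_1(T)\to\scrG_0(T)\to\Phi(T)$, whose first map is given by the action of $\Theta$. In particular $\Phi(M)=\scrE(M)$ for every $\Jac(Q,W)$-module $M$, and so $\Phi$ sends $\Dfd(\Gamma)$ into $\Db(\coh\scrX)$.

\begin{thm}\label{orbifold main}
The functor $\Phi\colon\Dfd(\Gamma)\to\Db(\coh\scrX)$ is fully faithful.
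\end{thm}
\begin{proof}
It suffices to show that $\Ext^k_\Gamma(S_i,S_j)\to\Ext^k_\scrX(\scrE(S_i),\scrE(S_j))$ is bijective for all $i,j,k$. Both sides vanish unless $0\leq k\leq3$. Both satisfy three-dimensional Serre duality, the right hand side by \ref{CY} and because the supports are proper.

\emph{Degree $0$.} The surjection $\scrG_0(M)\to\Phi(M)$ is natural in $M$. Hence on morphisms in the heart, $\Phi$ is the identification in the first line of \eqref{Exts}. So $\Phi$ is exact and fully faithful on the heart.

\emph{Degree $1$.} By the previous step $\Phi$ is injective on $\Ext^1_\Gamma(M,M')$, so it suffices to bound the dimension of the target. Let $\xi$ lie in the kernel in \eqref{Exts}. By \ref{surface main} it corresponds to an extension $M''$ of $B$-modules, and by \ref{extension class} there are local splittings of $(\scrP(M''),\scrK(M''))$ whose differences $\xi_{kl}$ represent $\xi$. In these splittings, the maps $\theta_{M'}\oplus\theta_M$ are local Higgs fields for $M''$, and they differ by $\pm(\xi_{kl}\theta_M-\theta_{M'}\xi_{kl})$. This cocycle is a coboundary by assumption, so $M''$ admits a Higgs field. By \ref{Higgs}, $M''$ is a $\Jac(Q,W)$-module. The kernel in \eqref{Exts} is therefore contained in the subspace $\Ext^1_\Gamma(M,M')$ of $\Ext^1_B(M,M')$, as required.

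\emph{Degree $3$.} By duality both sides vanish if $i\neq j$, and are one-dimensional if $i=j$. It remains to find a class with nonzero image. Consider the dg quotient $T=\C[t_i]/(t_i^2)$ of $\Gamma$, in which all other vertices and generators are sent to zero. There is an exact sequence of dg modules
\[
0\to S_i[2]\to T\to S_i\to0,
\]
which splits over $B$. Let $\nu\in\Ext^3_\Gamma(S_i,S_i)$ be its class.

As a bimodule $T=N\oplus N[2]$, where $N=\End_\C(S_i)$, and by \eqref{universal} the image of $\Theta$ in $\RG(\scrT(T))$ is $\mathsf{e}\pm t_i$. Hence $\scrG_1(T)\to\scrG_0(T)$ is triangular. Its diagonal entries are $z-\theta_{S_i}$, and its off-diagonal entry $\scrG_1(S_i)\to\scrG_0(S_i)[2]$ is given by a generator of $H^2(\scrB(N))=e_iNe_i=\C$. Passing to cones, $\Phi(\nu)$ is up to sign the composite
\[
\scrE(S_i)\to\scrG_1(S_i)[1]\to\scrG_0(S_i)[3]\to\scrE(S_i)[3].
\]
This is the image of that generator under the last isomorphism in \eqref{Exts}, so is nonzero.

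\emph{Degree $2$.} Let $0\neq\xi\in\Ext^2_\Gamma(S_i,S_j)$. By the Calabi--Yau property there is $\zeta\in\Ext^1_\Gamma(S_j,S_i)$ with $\zeta\xi\neq0$. Then $\Phi(\zeta)\Phi(\xi)\neq0$ by the previous step, so $\Phi(\xi)\neq0$. Thus $\Phi$ is injective in degree $2$. The two sides have the same dimension, by duality and the degree $1$ step.
\end{proof}

\subsection{Removing the Orbifold Points}
We use the derived McKay correspondence of \cite{BKR}, in the form for stacks given in \cite[Theorem 1.1]{CT}, whose hypothesis on fibre dimensions is automatic for 3-folds. For $\scrX$ as in \ref{CY}, it asserts the following. The main component $X$ of the Hilbert scheme of points of $\scrX$ is a projective crepant resolution of the coarse space, and the universal substack $\scrZ\subset X\times\scrX$ is the kernel of an equivalence $\Db(\coh X)\to\Db(\coh\scrX)$.

The following is the main result of the paper.

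\begin{thm}\label{main}
For every finite quiver $Q$ and polynomial potential $W$, there is a rational Calabi--Yau $3$-fold $X$ and a fully faithful functor $\Dfd(\Gamma(Q,W))\to\Db(\coh X)$. It sends every nonzero finite dimensional $\Jac(Q,W)$-module to a pure two-dimensional sheaf with projective support.
\end{thm}
\begin{proof}
Let $X$ be as above. By \ref{CY} it is smooth, quasi-projective and rational, with trivial canonical bundle. Write $p\colon\scrZ\to X$ and $q\colon\scrZ\to\scrX$ for the projections. The functor
\[
\Psi=\mathbf{R}p_*\mathbf{L}q^*\colon\Db(\coh\scrX)\to\Db(\coh X)
\]
is an equivalence, since by Grothendieck duality it is conjugate, under dualisation, to an adjoint of the McKay equivalence. Hence $\Psi\Phi$ is fully faithful by \ref{orbifold main}.

Since $p$ is flat, proper and quasi-finite, $\Psi$ sends vector bundles to vector bundles. Thus $\Psi\Phi(M)$ is the cone of a map of vector bundles $\Psi\scrG_1(M)\to\Psi\scrG_0(M)$. This map is generically an isomorphism, by \ref{spectral}(1), and so it is injective. Its cokernel is a torsion sheaf of projective dimension at most one, and is nonzero by full faithfulness, hence is pure of dimension two. Its support is projective, since $\scrE(M)$ has proper support and $X$ is projective over the coarse space.
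\end{proof}

\section{Geometric Corollaries}\label{sec:cors}

This section deduces the remaining statements in the introduction. Write $E_i$ for the image of $S_i$ under the functor in \ref{main}, and $\fJ$ for the arrow ideal.

\subsection{Deformation Algebras}
By \cite{Ka}, the noncommutative deformation algebra of a simple collection is the inverse limit of the endomorphism algebras of its iterated universal extensions. Conventions in the literature differ by passing to the opposite algebra. This is harmless, since the opposite of a Jacobi algebra is the Jacobi algebra of the reversed quiver with potential.

\begin{cor}\label{def algebra}
If $W$ is polynomial, then the $E_i$ form a simple collection, whose noncommutative deformation algebra is $\Jac(Q,W)$.
\end{cor}
\begin{proof}
By \ref{main}, the category of iterated extensions of the $E_i$ in $\coh X$ is equivalent to the category of finite dimensional $\Jac(Q,W)$-modules. In the latter, the iterated universal extensions of $\bigoplus S_i$ are the modules $\Jac(Q,W)/\fJ^n$. Taking endomorphism algebras and passing to the limit gives the result.
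\end{proof}

\begin{cor}\label{formal potentials}
Let $W$ be any potential, not necessarily polynomial.
\begin{enumerate}
\item For each $n$, there is a simple collection on a Calabi--Yau $3$-fold whose deformation algebra $A$ satisfies $A/\fJ^n\cong\Jac(Q,W)/\fJ^n$.
\item If $\Jac(Q,W)$ is finite dimensional, then it is itself such a deformation algebra.
\end{enumerate}
\end{cor}
\begin{proof}
Let $W'$ be the truncation of $W$ to cycles of length at most $n+1$, and let $I,I'\subset\hB$ be the two closed Jacobi ideals. Then $I+\fJ^{n+1}=I'+\fJ^{n+1}$, so (1) follows from \ref{def algebra} applied to $W'$.

For (2), choose $n$ with $\fJ^n\subseteq I$. Then $\fJ^n\subseteq I'+\fJ^{n+1}$. Iterating, and using that $I'$ is closed, gives $\fJ^n\subseteq I'$. Hence $I=I'$.
\end{proof}

\begin{example}
Consider $f=xyz-q\,xzy+c\,(x^3+y^3+z^3)$. For general $q,c\in\C$, the algebra $\Jac(f)$ is a completed Sklyanin algebra, and for $c=0$ and $q\neq0$ it is a completed quantum affine space. These have cubic growth, so are not contraction algebras. By \ref{def algebra}, each is nevertheless the deformation algebra of a simple sheaf on a Calabi--Yau 3-fold.
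\end{example}

\begin{cor}\label{retract}
Let $A$ be the quotient of $\C\llangle x_1,\dots,x_d\rrangle$ by the closed ideal generated by polynomials $r_1,\dots,r_m$ with no constant term. Then $A$ is a retract of the deformation algebra of a simple sheaf on a Calabi--Yau $3$-fold.
\end{cor}
\begin{proof}
Introduce new variables $y_k$, and set $f=\sum y_kr_k$. Then $\partial_{y_k}f=r_k$, whilst each $\partial_{x_l}f$ is linear in the $y_k$. So the maps $A\to\Jac(f)\to\Jac(f)/\overline{(y_1,\dots,y_m)}=A$ are well defined and compose to the identity. Now apply \ref{def algebra}.
\end{proof}

\subsection{Quivers and Compactness}

\begin{cor}\label{spherical}
Let $(a_{ij})$ be a square matrix of non-negative integers with zero diagonal. Then some Calabi--Yau $3$-fold carries a simple collection of spherical sheaves with $\dim\Ext^1(E_i,E_j)=a_{ij}$.
\end{cor}
\begin{proof}
Apply \ref{main} to the quiver with $a_{ij}$ arrows from $i$ to $j$, and $W=0$.
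\end{proof}

\begin{cor}\label{projective}
For every polynomial potential, $\Dfd(\Gamma(Q,W))$ embeds fully faithfully in the derived category of a smooth projective rational $3$-fold.
\end{cor}
\begin{proof}
Choose a smooth projective compactification of $X$. Extension by zero is fully faithful on complexes with projective support.
\end{proof}

\begin{remark}\label{necessity}
If $Q$ has $a_{ij}$ arrows from $i$ to $j$, then any realisation satisfies $\chi(E_i,E_j)=a_{ji}-a_{ij}$. The Euler form vanishes on sheaves of dimension at most one on a 3-fold, so surfaces are needed as soon as $Q$ is not symmetric. Furthermore, the rank of the matrix $(a_{ji}-a_{ij})$ can be arbitrarily large, whilst on a smooth projective 3-fold it is bounded by the sum of the even Betti numbers. Hence the 3-fold in \ref{projective} must vary with $Q$, and it could be chosen Calabi--Yau for every $Q$ only if projective Calabi--Yau 3-folds have unbounded Betti numbers.
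\end{remark}

\end{document}
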